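\documentclass[amsmath,amssymb,10pt,prd,onecolumn,nofootinbib]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}

\title{\bf Regular Anisotropic Quark Stars of Prescribed Mass and Radius in Modified $f(R,T)$ Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quark stars in higher-curvature gravity are usually modelled either numerically or by joining a chosen interior metric to an assumed exterior. In this work, we prove that they exist as global solutions of $f(R,T)=R+\omega R^2+\phi T$ gravity with the MIT bag equation of state, for every tachyon-free value of $\omega$. The solutions have a smooth centre, no surface layer and an asymptotically flat exterior that solves the vacuum equations. Their density and pressures decrease outward, and they obey the energy and causality conditions. We determine exactly when such stars exist: the coupling must satisfy $-1/4<\phi\le0$, and the central pressure must exceed $-2\phi\cB/(1+4\phi)$, where $\cB$ is the bag constant. Further, for $-1/25\le\phi\le0$, every mass and radius with $M/R_*\le(1+4\phi)/(4+7\phi)$ is attained by an anisotropic star with a suitable $\cB>0$. This covers RXJ 1856-37, Her X-1 and LMC X-4, whose earlier Tolman V models are singular at the centre and violate the junction conditions. The case $\phi=0$ gives existence theorems for Starobinsky gravity.
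\end{abstract}
\maketitle

\section{Introduction}
Compact stars test general relativity (GR) where curvature and density are both large. Two of its most studied modifications add a term quadratic in the Ricci scalar $R$ \cite{Starobinsky} and a dependence on the trace $T$ of the energy-momentum tensor \cite{Harko}. Quark stars described by the MIT bag equation of state (EOS) \cite{Witten} are a standard setting for both. In GR, the existence of fluid bodies with a given EOS is a theorem of Rendall and Schmidt \cite{RS}. With an $R^2$ term the problem is harder, because the curvature propagates and its central value must be tuned so that it decays at infinity.

Naz, Malik and Ramay \cite{Naz} modelled three anisotropic quark stars in $R+\omega R^2+\phi T$ gravity by joining the Tolman V metric to the Schwarzschild metric. As they note, their density and pressures are infinite at the centre. Senovilla \cite{Senovilla} and Rosa \cite{Rosa} derived junction conditions for such theories, and Ganguly et al. \cite{Ganguly} showed how restrictive these are for a Schwarzschild exterior. Recently, Nazeer and Feroze \cite{NF} fitted five pulsars with a regular anisotropic interior in Starobinsky gravity. Their model has an assumed exterior, a shell of negative energy and a double layer, and they leave the removal of the shell open.

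Self-consistent exteriors have been found numerically. Yazadjiev et al. \cite{Yaz} computed neutron stars, Astashenok et al. \cite{ACO} quark stars, and Panotopoulos et al. \cite{Pan} anisotropic quark stars. Numajiri et al. \cite{Num} studied the decaying curvature outside the star. Upadhye and Hu \cite{UH} observed, for another $f(R)$ model, that Coleman's overshoot-undershoot argument \cite{Coleman} should give a star whenever both kinds of trial solution occur. We know of no existence proof in this literature.

Here we give one, with no smallness assumption on $\omega$ or on the central pressure. We then solve the inverse problem of Refs. \cite{Naz,NF}, in which the mass and radius are given, without singularities or shells. The shooting idea is Coleman's. We control the trial solutions through the total radial pressure, a quantity used in the no-hair theorems of Bekenstein \cite{Bek} and Sudarsky \cite{Sud}. Horizons are excluded by Andr\'easson's inequality \cite{And}, in the form given by Karageorgis and Stalker \cite{KS}.

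The paper is arranged as follows. Sec. II gives the field equations. Sec. III specifies the matter and states the two theorems. Sec. IV constructs the solutions and fixes their parameters from the mass and radius. Sec. V verifies the physical conditions, and Sec. VI collects the results.

\section{Formulation of $f(R,T)$ Gravity}
We use the conventions of Ref. \cite{Naz}: signature $(+,-,-,-)$, $\kappa=1$ and $\mathcal L_m=\rho$. Masses are measured as lengths. The action is
\begin{equation}
\int\Big[\frac12\big(R+\omega R^2+\phi T\big)+\mathcal L_m\Big]\sqrt{-g}\,d^4x .
\end{equation}
For $T^\zeta{}_\eta={\rm diag}(\rho,-p_r,-p_t,-p_t)$, the field equations \cite{Harko,Naz} are
\begin{equation}\label{field}
f_RR_{\zeta\eta}-\frac12(R+\omega R^2)g_{\zeta\eta}+(g_{\zeta\eta}\Box-\nabla_\zeta\nabla_\eta)f_R
=S_{\zeta\eta}\equiv(1+\phi)T_{\zeta\eta}+\phi\Big(\frac T2-\rho\Big)g_{\zeta\eta}.
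\end{equation}
Thus the $\phi T$ term only redefines the source \cite{FC}, and $S_{\zeta\eta}$ is conserved. Put $\Delta=p_t-p_r$. The density, radial pressure, anisotropy and trace of $S_{\zeta\eta}$ are
\begin{equation}\label{eff}
\varepsilon=\rho+\frac{\phi T}2,\qquad P=(1+\phi)p_r+\frac\phi2(\rho+p_r+2p_t),\qquad D=(1+\phi)\Delta,\qquad S=\varepsilon-3P-2D .
\end{equation}
In these conventions GR gives $R=-T$, so we write $\cR=-R$ and $\alpha=-\omega$. The trace of Eq. (\ref{field}) is $6\alpha\Box\cR+\cR=S$. We assume the tachyon-free sign $\alpha>0$ throughout. This includes the values $\omega=-15,-55,-95$ of Ref. \cite{Naz}.

\section{Viable Quark Star Model}
\subsection{Equations of State}
The MIT bag EOS with $\cB>0$, and the resulting effective pressure, are
\begin{equation}\label{mit}
p_r=\frac13(\rho-4\cB),\qquad P=(1+4\phi)p_r+\phi(2\cB+\Delta).
\end{equation}
In place of a metric ansatz, we take a second linear EOS,
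\begin{equation}\label{aniso}
\Delta=k(p_c-p_r),\qquad 0\le k<1,
\end{equation}
where $p_c>0$ is the central pressure. For $-1/4<\phi\le0$, $P$ vanishes when $p_r$ equals
$p_s=-\phi(2\cB+kp_c)/(1+4\phi-k\phi)\ge0$. Define
\begin{equation}
H=(1+\phi)(p_r+\cB),\qquad s=\frac{1+\phi}{1+4\phi-k\phi}\ge1,\qquad \beta=\frac{H_c}{H_s},
\end{equation}
where $H_c$ and $H_s$ are the values of $H$ at $p_c$ and $p_s$. Then
\begin{equation}\label{matter}
P=\frac{H-H_s}{s},\qquad \varepsilon=4H-P,\qquad D=k(H_c-H),\qquad S=4H-4P-2D .
\end{equation}
For $H_s\le H\le H_c$ we have $0\le P<H$, $4H_s\le\varepsilon\le4H_c$ and $S\le4H$. Moreover, $S$ is a nondecreasing function of $H$, and $S\ge2H_s$ if $k(\beta-1)\le1$.

\subsection{Structure Equations}
We pass to the Einstein frame \cite{Whitt} by setting $e^{2a}=1+2\alpha\cR$ and writing the physical metric as
\begin{equation}\label{metric}
ds^2=e^{-2a}\Big(e^{2\nu}dt^2-\frac{dr^2}{h}-r^2d\Omega^2\Big).
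\end{equation}
A prime denotes $d/dr$ and a dot denotes $r\,d/dr$. A bar means multiplication by $r^2e^{-4a}$, so that $\bar H=r^2e^{-4a}H$. Let
\begin{gather}
x=\dot\nu,\qquad z=-\dot a,\qquad W=re^\nu\sqrt h,\qquad K=\frac{3hz^2}{r^2},\qquad V=\frac{(1-e^{-2a})^2}{8\alpha}=\frac\alpha2e^{-4a}\cR^2,\nonumber\\
\Pi=e^{-4a}P+K-V,\qquad y=\bar P-r^2V,\qquad j=r^2\Pi=y+3hz^2 .
\end{gather}
The metric in parentheses solves Einstein's equations with density $e^{-4a}\varepsilon+K+V$, radial pressure $\Pi$ and tangential pressure $e^{-4a}(P+D)-K-V$. The $tt$ and $rr$ equations, the trace equation and the conservation law read
\begin{gather}
[r(1-h)]'=\bar\varepsilon+r^2(K+V),\label{E1}\\
h(1+2x)=1+j,\label{E2}\\
(Wz)^{\textstyle\cdot}=\frac{W}{6h}(\bar S-\bar\cR),\label{E3}\\
\dot H=-s\big[4H(x+z)-2D(1+z)\big].\label{E4}
\end{gather}
The angular equation follows from the Bianchi identity. In vacuum one sets $H=P=D=\varepsilon=S=0$. These equations imply
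\begin{gather}
\frac{\dot W}{W}=\frac{1+y-2\bar H}{h},\qquad (Wx)^{\textstyle\cdot}=\frac Wh(2\bar H+\bar D+y),\label{E5}\\
h\dot x=2\bar H(1+x)+\bar D-x+y(1-x),\label{E6}\\
\dot\Pi=-2e^{-4a}(2Hx-D)-2(x+2)K.\label{E7}
\end{gather}

\subsection{Main Results}
An \emph{admissible star} is a static, spherically symmetric, asymptotically flat solution of Eq. (\ref{field}) with a smooth centre, no horizon and no surface layer. Its matter fills a ball, obeys the MIT bag EOS and satisfies the following conditions:
\begin{itemize}
\item $\rho$, $p_r$ and $p_t$ are nonnegative and strictly decreasing, and $\Delta\ge0$;
\item $T_{\zeta\eta}$ obeys the null, weak, strong and dominant energy conditions;
\item $v_{sr}^2=dp_r/d\rho$ and $v_{st}^2=dp_t/d\rho$ obey $0<v_{st}^2\le v_{sr}^2\le1$.
\end{itemize}
We write $M$ for the ADM mass and $R_*$ for the physical areal radius of the surface.

\begin{theorem}\label{T1}
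Let $\alpha>0$ and $\cB>0$. An admissible star with central pressure $p_c$ exists if and only if
\begin{equation}\label{range}
-\frac14<\phi\le0\qquad\mbox{and}\qquad p_c>-\frac{2\phi\cB}{1+4\phi}.
\end{equation}
In that case there is one obeying Eq. (\ref{aniso}) for each $k\in[0,1)$ with $18sk\beta^2<1$, and hence for all small $k>0$.
\end{theorem}

\begin{theorem}\label{T2}
Let $\alpha>0$, $-1/25\le\phi\le0$ and $0<k\le1/2$. For all $M_0,R_0>0$ with
\begin{equation}\label{ustar}
\frac{M_0}{R_0}\le u_*\equiv\frac{1+4\phi}{4+7\phi},
\end{equation}
there are $\cB>0$, $p_c>0$ and an admissible star obeying Eq. (\ref{aniso}) with $M=M_0$ and $R_*=R_0$.
\end{theorem}
In all the stars we construct, $\cR$ is positive, strictly decreasing and exponentially small at infinity.

\section{Matching Conditions}
\subsection{Conditions at the Surface}
The absence of shells and double layers requires continuity of the induced metric, the extrinsic curvature, $\cR$ and its normal derivative \cite{Senovilla}. The further conditions on $T$ found for general $f(R,T)$ \cite{Rosa} do not arise, because Eq. (\ref{field}) contains no derivative of $T$. Written with the Einstein tensor, the left side of the $rr$ component of Eq. (\ref{field}) involves only these continuous quantities. Hence
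\begin{equation}\label{surface}
P=(1+4\phi)p_r+\phi(2\cB+\Delta)=0\qquad\mbox{at the surface.}
\end{equation}
With $p_r,\Delta\ge0$, this expression is positive for $\phi>0$ and negative for $\phi\le-1/4$. In the remaining range it gives a surface pressure of at least $-2\phi\cB/(1+4\phi)$, and $p_c$ must be larger. This proves the necessity in Theorem \ref{T1}, for any anisotropy law. In particular, the value $\phi=-1.1$ used in Ref. \cite{Naz} allows no admissible star.

The Tolman V matching fails for a separate reason as well. In the areal radius $\varrho$, that metric has $g_{tt}=Y\varrho^{2b}$ and $-g^{\varrho\varrho}=1/n-A\varrho^B$, with $n=1+2b-b^2$, $B=2n/(1+b)$ and $b,n,A>0$. Therefore
\begin{equation}
\varrho^2\cR=\frac{2b(1-2b)}n+A(B+4+6b)\varrho^B .
\end{equation}
The right side has a positive derivative. So $\cR$ and $d\cR/d\varrho$ never vanish together, as a Schwarzschild exterior would require.

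\subsection{Trial Solutions}
Fix $\alpha$, $\phi\in(-1/4,0]$ and $k$. The data of a trial solution are $H_s>0$, $\beta>1$ and the central curvature
\begin{equation}
0<\cR_c<\cR_{\max}\equiv\min\big\{S_c,\sqrt{2P_c/\alpha}\big\}.
\end{equation}
The condition $\beta>1$ is the second inequality in (\ref{range}). We work in two settings, one for each theorem:
\begin{itemize}
\item[(I)] $18sk\beta^2<1$, and $x_*=\infty$;
\item[(II)] $\phi\ge-1/25$, $0<k\le1/2$, $k(\beta-1)\le1$, and $x_*=(1+4\phi)/(2-\phi)$.
\end{itemize}
In both, $k(\beta-1)\le1$ and $sk<1$. In (II) we put $\ell=1/(2x_*)$. Since $s\le(1+\phi)/(1+4\phi)$, we then have
\begin{equation}\label{const}
s\le\frac87,\qquad \frac7{17}\le x_*\le\frac12,\qquad 1+\frac32(s-1)\le\ell\le\frac{17}{14},\qquad u_*=\frac{x_*}{1+2x_*}.
\end{equation}

Near the centre, put $\xi=r^2$ and $U=(1-h,z,a-a_c,H-H_c)/\xi$. The system takes the form $2\xi\,dU/d\xi+NU=U_0+\xi G(\xi,U)$. Here $G$ is smooth, $U_0$ is constant, and $N$ is a constant triangular matrix with diagonal $(3,3,2,2+2sk)$. These eigenvalues are positive, so the associated integral equation is a contraction for small $\xi$, as in Ref. \cite{RS}. There is thus a unique local solution, smooth in $r^2$ and continuous in the data, including $\cR_c=0$ and $\cR_c=\cR_{\max}$. To order $r^2$,
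\begin{equation}\label{centre}
3x=2\bar H+y,\qquad 0\le y<\bar H,\qquad 18z=\bar S-\bar\cR,\qquad (1+sk)D=2skH(x+z).
\end{equation}
To this order, therefore, $2\bar H/3\le x<\bar H$, $0\le z\le x/3$ and $D<2Hx$.

Let $r_s$ be the first radius at which $H=H_s$ or $x=x_*$. Beyond $r_s$ we use the vacuum equations, keeping $h,\nu,a,z$ continuous. If $H(r_s)=H_s$, then $x$ is also continuous and all junction conditions hold. Otherwise $\Pi$ and $x$ jump downward. This second kind of cut is only an auxiliary device, and it will not occur in the final solutions.

Let $(0,r_0)$ be the largest interval on which the trial solution exists with $h,a,z,\Pi>0$.

\begin{lemma}\label{L1}
On $(0,r_0)$ we have $1/9\le h<1$ and $0<x\le4$. If $r_0<\infty$, the solution continues past $r_0$. In the matter, up to and including $\min(r_0,r_s)$,
\begin{equation}\label{star}
D<2H\min(x,1),
\end{equation}
and hence $\dot H<0$ and $\dot\Pi<0$. In setting (II) we also have there
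\begin{equation}\label{bar}
z<\frac25x,\qquad \bar H>g(x)\equiv\frac78x(1-\ell x),\qquad \dot x>0 .
\end{equation}
\end{lemma}
\emph{Proof.} By Eq. (\ref{centre}), inequalities (\ref{star}) and (\ref{bar}) hold for small $r$. We assume their non-strict forms up to some radius and show that they are strict at that radius. We use only $a,z,\Pi\ge0$, so the argument also applies at $r_0$.

\emph{Step 1: metric bounds.} Since $(1+z)\min(x,1)\le x+z$, Eq. (\ref{E4}) shows that $H$ is nonincreasing. Thus $H_s\le H\le H_c$ in the matter, and $S$ is nonnegative and nonincreasing. Eq. (\ref{E1}) gives $h<1$. Eq. (\ref{E2}) gives
\begin{equation}\label{basic}
2hx\ge1-h>0,\qquad h\ge\frac1{1+2x}.
\end{equation}
Following Refs. \cite{And,KS}, we compute from Eqs. (\ref{E1}), (\ref{E2}) and (\ref{E6})
\[
\big[h(2+x)^2\big]^{\textstyle\cdot}=(2+x)\big[2-2h(1+x+x^2)-\bar S-2r^2K-4r^2V\big].
\]
Since $4(1+x+x^2)\ge(2+x)^2$, the right side is nonpositive whenever $h(2+x)^2\ge4$. This quantity equals $4$ at the centre and cannot increase at a cut, so $h(2+x)^2\le4$. With (\ref{basic}) this gives $x\le4$ and $h\ge1/9$. Also $3hz^2\le j+r^2V\le8+r^2/(8\alpha)$. All unknowns are therefore bounded on bounded intervals, and the solution can be continued.

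\emph{Step 2: setting (I).} Put $I=r^{-1}\int_0^r r^2e^{-4a}dr$. Eqs. (\ref{E1}) and (\ref{basic}) give $x\ge2H_sI$. The function $e^\nu/\sqrt h$ increases, since $(\nu-\frac12\ln h)^{\textstyle\cdot}=(2\bar H+3hz^2)/h$. Furthermore,
\[
2\bar H+\bar D+y+\tfrac16(\bar S-\bar\cR)\le\bar\varepsilon-\tfrac13\bar S\le\bar\varepsilon .
\]
Adding Eqs. (\ref{E3}) and (\ref{E5}) and integrating gives $h(x+z)\le4H_cI$. As $a$ decreases, $I/r^2$ increases, so $\int_0^rI\,dr/r\le I/2$. Eq. (\ref{E4}) and $h\ge1/9$ now yield
\[
H_c-H\le4sH_c\int_0^r(x+z)\frac{dr}r\le72sH_c^2I\le36s\beta^2Hx .
\]
Hence $D<2Hx$. Also $D\le k\beta H<2H$, which proves (\ref{star}).

\emph{Step 3: setting (II), the bounds on $z$ and $\dot x$.} Here $x\le x_*\le1/2$ and $\bar H\ge g\ge7x/16$. From $h=(1+j)/(1+2x)$, $j\ge0$ and $z\le2x/5$ we obtain
\[
\bar H\ge y\ge-\frac{3z^2}{1+2x}\ge-\frac3{25}x .
\]
Using $S\le4H$,
\[
\big[W(x-\tfrac52z)\big]^{\textstyle\cdot}\ge\frac Wh\Big(\frac{\bar H}3+y\Big)\ge\frac{Wx}h\Big(\frac7{48}-\frac3{25}\Big)>0 .
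\]
Thus $z<2x/5$. Next, put $n_0=2\bar H(1+x)-x$. The concave function $(1-\ell x)(1+x)$ is at least $12/17$ at both ends of $[0,x_*]$. Hence
\begin{equation}\label{pos}
n_0+y(1-x)\ge x\Big(\frac{21}{17}-1-\frac3{25}\Big)>0,
\end{equation}
and Eq. (\ref{E6}) gives $\dot x>0$.

\emph{Step 4: setting (II), the bound on $\bar H$.} Suppose $\bar H=g$ for the first time. Put $w=1-\ell x$ and $g_x=\frac78(1-2\ell x)\ge0$. Eqs. (\ref{E4}) and (\ref{const}) give
\[
\dot{\bar H}=\bar H\big[2-4x-4(s-1)(x+z)\big]+2s\bar D(1+z)\ge2xw\,g_x+2\bar D .
\]
Write $\dot x=X+\bar D/h$, where
\[
X=(1+2x-3z^2)\,\frac{n_0+y(1-x)}{1+y}.
\]
The fraction is positive by (\ref{pos}). It increases with $y$, because $g\le7/32$ implies $n_0<1-x$. Therefore $X\le(1+2x)[g(3+x)-x]/(1+g)$. This bound is less than $2xw$ precisely when
\[
\frac78(3+7x+2x^2-2wx)<2+\frac{1+2x}w .
\]
The right side minus the left side decreases with $w$, and $w\le1-x$. At $w=1-x$ the inequality becomes $3+2x-x^2-4x^3<24/7$. This is true, since the maximum of the cubic for $x\ge0$ is $92/27$, attained at $x=1/3$. Finally, (\ref{basic}) gives $g_x/h\le1$, so
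\[
(\bar H-g)^{\textstyle\cdot}\ge g_x(2xw-X)+\bar D>0 .
\]
This is impossible at a first zero.

\emph{Step 5: setting (II), the bound on $D$.} Suppose $D=2Hx$ for the first time. With $n_1=2\bar H(1+2x)-x$, Eq. (\ref{E6}) reads
\[
\dot x=(1+2x)\frac{n_1+j(1-x)}{1+j}-3z^2(1-x).
\]
From $\bar H\ge g$, $2\ell x\le1$ and $\ell\le17/14$ we get
\[
n_1\ge x\Big[\frac34+\frac74x(2-\ell-2\ell x)\Big]\ge x\Big(\frac34-\frac38x\Big).
\]
The last expression is also a lower bound for $1-x$. Hence $\dot x/x\ge(1+2x)(\frac34-\frac38x)-\frac{12}{25}x\ge\frac34$. At this radius, Eq. (\ref{E4}) gives $\dot H=-4sHz(1-x)$. Since $(1-x)(2x+\frac12)\le25/32$,
\[
\Big(\ln\frac D{Hx}\Big)^{\textstyle\cdot}=2s\,\frac zx\,(1-x)(2x+k)-\frac{\dot x}x\le\frac57-\frac34<0 .
\]
So $D/(Hx)$ cannot reach $2$ from below. \eop

\subsection{Matching to Infinity}
Call the data an \emph{overshoot} if $r_0<\infty$ and $a(r_0)=0$, and an \emph{undershoot} if $r_0<\infty$ and $a(r_0)>0$. Denote these disjoint sets by $\cO$ and $\cU$. The remaining data, for which $r_0=\infty$, form the set $\Sigma$.

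\begin{lemma}\label{L2}
The sets $\cO$ and $\cU$ are open. Data with $\cR_c$ near $0$ lie in $\cO$, and data with $\cR_c$ near $\cR_{\max}$ lie in $\cU$, locally uniformly in $(H_s,\beta)$.
\end{lemma}
\emph{Proof.} Let $r_0<\infty$. We first show that
\begin{equation}\label{hopf}
z(r_0)=0\quad\Longrightarrow\quad\cR(r_0)>S(r_0-).
\end{equation}
Otherwise, since $S$ is nonincreasing, $S-\cR\ge-C[a-a(r_0)]$ just below $r_0$, for some constant $C$. Integrating Eq. (\ref{E3}) backward gives $z(r)\le C'\int_r^{r_0}[a-a(r_0)]dr$. But $a(r)-a(r_0)=\int_r^{r_0}z\,dr/r$, so Gronwall's inequality forces $z=0$ just below $r_0$. This contradicts the definition of $r_0$.

For an overshoot, $\cR(r_0)=0$, so (\ref{hopf}) gives $z(r_0)>0$. Then $\Pi(r_0\pm)\ge K(r_0)>0$. Thus $a$ changes sign while $z$ and $\Pi$ stay positive.

For an undershoot, we claim that $z$ or $\Pi$ is negative just after $r_0$. This is clear if $\Pi(r_0+)<0$. If $\Pi(r_0+)=0$, then $\dot\Pi<0$ by Eq. (\ref{E7}): in the matter we use (\ref{star}), and in vacuum $K=V>0$. If $\Pi(r_0+)>0$, then $z(r_0)=0$, which forces $r_0<r_s$. In that case (\ref{hopf}) and Eq. (\ref{E3}) give $\dot z(r_0)<0$.

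When $r_s\le r_0$, the crossing that defines $r_s$ is transversal by Lemma \ref{L1}. Hence $r_s$ and the solution on either side of it depend continuously on the data. Both behaviours just described therefore persist under small changes of the data, and $\cO$ and $\cU$ are open.

At $\cR_c=0$, Eq. (\ref{centre}) gives $a<0$ and $z,\Pi>0$ for small $r$. Nearby data are thus overshoots. At $\cR_c=\cR_{\max}$ there are three cases.
\begin{itemize}
\item If $\Pi(0)=0$, then $\Pi<0$ for small $r$, by Eqs. (\ref{E7}) and (\ref{centre}).
\item If $\cR_c=S_c$ and $(\phi,k)\ne(0,0)$, then $S-\cR$ is negative at order $r^2$. So $z<0$ for small $r$.
\item If $\cR_c=S_c$ and $\phi=k=0$, then $a$ is constant in the matter. While $\Pi>0$ we have $P>0$ and $h\ge1/9$, whereas $1-h$ grows at least like $r^2$. So $\Pi$ reaches zero in the matter, where $\dot\Pi<0$.
\end{itemize}
In each case $z$ or $\Pi$ becomes negative while $a>0$. Nearby data are thus undershoots. \eop

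\begin{lemma}\label{L3}
For data in $\Sigma$, $r_s$ is finite and the metric approaches a Schwarzschild metric exponentially fast. Its mass $M$ and the radius $R_*=r_se^{-a(r_s)}$ are continuous on $\Sigma$.
\end{lemma}
\emph{Proof.} In the matter, $\frac43H_se^{-4a_c}r^2\le1-h\le\frac89$, which bounds $r_s$. In vacuum, $\Pi>0$ means $K>V$. Hence $3a'^2>V\ge e^{-4a_c}a^2/(2\alpha)$, and $a$ decays exponentially. The vacuum equations also give
\begin{equation}\label{mono}
(rhz)'=-3hz^3-\frac{\bar\cR}6<0,\qquad (rhx)'=-3hz^2x-r^2V<0 .
\end{equation}
Thus $rhz\le r^2a(r-1)$ for large $r$, so $z$ decays exponentially too. For $r\ge r_s$,
\begin{equation}\label{tail}
\int_r^\infty r^2V\,dr\le\int_r^\infty r^2K\,dr=\int_r^\infty3rhz\,(-a')\,dr\le3rhza .
\end{equation}
By Eq. (\ref{E1}), $r(1-h)$ converges exponentially to
\begin{equation}\label{mass}
2M=r_s\big(1-h(r_s)\big)+\int_{r_s}^\infty r^2(K+V)\,dr .
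\end{equation}
Eq. (\ref{E2}) then gives $e^{2\nu}=1-2M/r$ up to exponentially small terms, after rescaling $t$. The convergence is locally uniform in the data, so $M$ is continuous. Continuity of $R_*$ follows from that of $r_s$. \eop

\emph{Proof of existence in Theorem \ref{T1}.} Work in setting (I). The interval $(0,\cR_{\max})$ is not a union of two disjoint nonempty open sets. By Lemma \ref{L2}, some $\cR_c$ therefore belongs to $\Sigma$. Since $x_*=\infty$, the matter ends where $P=0$, so the junction conditions hold. Lemma \ref{L3} gives asymptotic flatness. The remaining physical conditions are checked in Sec. V. \eop

\subsection{Parameters for a Given Mass and Radius}
We now work in setting (II). On $\Sigma$, put $u=M/R_*$, $x_s=x(r_s-)$, $z_s=z(r_s)$ and $a_s=a(r_s)$. The set $\Sigma$ is the union of the closed subsets
\[
\Sigma_1=\{H(r_s)=H_s\},\qquad \Sigma_2=\{x_s=x_*\}.
\]
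The elements of $\Sigma_1$ are the true stars.

\begin{lemma}\label{L4}
(i) On $\Sigma_1\cap\Sigma_2$ we have $u>u_*$. (ii) On $\Sigma_1$ we have $k(\beta-1)<2x_s\le1$. (iii) On $\Sigma$ we have $u\le3x_s\le C(\beta-1)$, with an absolute constant $C$. (iv) On $\Sigma\cap\{\beta\ge\beta_0\}$ with $\beta_0>1$, the product $H_sR_*^2$ lies between two positive constants that depend only on $k$ and $\beta_0$.
\end{lemma}
\emph{Proof.} In vacuum, Eq. (\ref{E6}) shows that $x$ decreases. So $x\le x_s\le1/2$ and $h\ge1/2$ there. By (\ref{mono}) and (\ref{bar}),
\begin{equation}\label{as}
0<a_s=\int_{r_s}^\infty z\,\frac{dr}r\le2z_s<\frac25 .
\end{equation}

(i) Integrating Eq. (\ref{E7}) over the exterior gives
\[
r_sj(r_s)=\int_{r_s}^\infty r^2\big[(1+2x)K+3V\big]dr .
\]
By Eq. (\ref{E2}), $1-h(r_s)=[2x_*-j(r_s)]/(1+2x_*)$. We insert these in Eq. (\ref{mass}) and use $x\le x_*$, then (\ref{tail}), $z_s<2x_*/5$ and $x_*\ge7/17$:
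\[
2M\ge2u_*r_s-\frac{2(1-x_*)}{1+2x_*}\int_{r_s}^\infty r^2V\,dr\ge2u_*r_s\Big(1-\frac{12}{17}a_s\Big).
\]
Hence $u=e^{a_s}M/r_s\ge u_*(1+a_s)(1-\frac{12}{17}a_s)$. This exceeds $u_*$, because $0<a_s<5/12$.

(ii) This is (\ref{star}) at $r_s$.

(iii) Eqs. (\ref{basic}) and (\ref{tail})--(\ref{as}) give $u\le e^{2/5}(x_s+3z_sa_s)\le3x_s$. In the matter, $\dot{\bar H}\le(2+4z)\bar H\le3\bar H$, so $\bar H/r^3$ decreases. Since $\varepsilon\ge3H$, Eq. (\ref{E1}) gives $1-h\ge3\bar H/4$. Therefore
\begin{equation}\label{comp}
\frac7{16}x\le\bar H\le\frac83x .
\end{equation}
On $[r_s/2,r_s]$ it follows that $x\ge\frac38\cdot\frac18\cdot\frac7{16}x_s\ge x_s/50$. Eq. (\ref{E4}) gives $-\dot H/H\ge4x-3k(\beta-1)$. Integrating over this interval,
\[
\beta-1\ge\ln\beta\ge\Big[\frac2{25}x_s-\frac32(\beta-1)\Big]\ln2 ,
\]
which proves (iii).

(iv) We have $R_*^2=e^{2a_s}\bar H(r_s)/H(r_s)$ and $H_s\le H(r_s)\le(1+1/k)H_s$. By (ii), $x_s\ge\min\{7/17,\,k(\beta_0-1)/2\}$. The claim follows from (\ref{as}) and (\ref{comp}). \eop

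\emph{Proof of Theorem \ref{T2}.} We use the Poincar\'e--Miranda theorem \cite{Kulpa}: continuous functions $\Phi_1,\Phi_2,\Phi_3$ on a three-dimensional box have a common zero if $\Phi_i\le0$ on the lower face $F_i^-$ and $\Phi_i\ge0$ on the upper face $F_i^+$ of the $i$th coordinate.

Put $u_0=M_0/R_0$ and $\theta=\cR_c/\cR_{\max}$. In the coordinates $(\theta,H_s,\beta)$, take
\[
Q=[\theta_0,1-\theta_0]\times[H_0,H_1]\times[\beta_0,1+1/k],
\]
and consider the closed subsets
\begin{align*}
C_1^-&=Q\setminus\cU, & C_2^-&=\Sigma\cap\{R_*\ge R_0\}, & C_3^-&=\Sigma_1\cap\{u\le u_0\},\\
C_1^+&=Q\setminus\cO, & C_2^+&=\Sigma\cap\{R_*\le R_0\}, & C_3^+&=\Sigma_2\cup(\Sigma\cap\{u\ge u_0\}).
\end{align*}
We fix the box in three stages.
\begin{itemize}
\item By Lemma \ref{L4}(iii), we can take $\beta_0$ so close to $1$ that $x_s<x_*$ and $u<u_0$ on $\Sigma\cap F_3^-$, whatever $H_s$ and $\theta$ are. By Lemma \ref{L4}(ii), $\Sigma_1$ misses $F_3^+$. Thus $\Sigma\cap F_3^\pm\subset C_3^\pm$.
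\item By Lemma \ref{L4}(iv), we can take $H_0$ small and $H_1$ large so that $\Sigma\cap F_2^\pm\subset C_2^\pm$.
\item By Lemma \ref{L2} and compactness, we can take $\theta_0$ so small that $F_1^\pm\subset C_1^\pm$.
\end{itemize}
The functions
\[
\Phi_i(q)={\rm dist}(q,C_i^-\cup F_i^-)-{\rm dist}(q,C_i^+\cup F_i^+)
\]
have the required signs, so they have a common zero $q$. Since $C_1^-\cup C_1^+=Q$, one of the two distances in $\Phi_1(q)$ vanishes, and hence both do. So $q\in C_1^-\cap C_1^+\subset\Sigma$. For $i=2,3$, the sets $C_i^\pm$ cover $\Sigma\cap Q$, and the same reasoning gives $q\in C_i^-\cap C_i^+$.

Thus $R_*=R_0$, $q\in\Sigma_1$ and $u\le u_0\le u_*$. Lemma \ref{L4}(i) excludes $q\in\Sigma_2$, so $q\in C_3^+$ forces $u=u_0$. The physical parameters are recovered from Eq. (\ref{surface}):
\begin{equation}
\cB=\frac{1+4\phi+\phi k(\beta-1)}{(1+\phi)(1+2\phi)}H_s,\qquad p_c=\frac{\beta H_s}{1+\phi}-\cB .
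\end{equation}
Since $k(\beta-1)\le1$ and $1+5\phi>0$, we have $\cB>0$. Eq. (\ref{surface}) then gives $p_c>p_s\ge0$. The remaining physical conditions are checked in Sec. V. \eop

In Theorem \ref{T2}, $u_*$ ranges from $7/31>0.2258$ at $\phi=-1/25$ to $1/4$ at $\phi=0$. TABLE \ref{tab1} shows that it covers all the objects of Refs. \cite{Naz,NF}.

\begin{table}[h]
\caption{Masses and radii from Ref. \cite{Naz} (first three rows) and Ref. \cite{NF}, with $M_\odot=1.4766$ km. Each pair is attained for all $\alpha>0$, all $0<k\le1/2$ and all $\phi$ in the stated interval.}\label{tab1}
\begin{tabular}{|l|c|c|c|c|}
\hline\hline
Objects & $M\,(M_\odot)$ & $R_*$ (km) & $M/R_*$ & $\phi$\\ \hline
RXJ 1856-37 & 0.9041 & 6 & 0.2225 & $[-1/25,0]$\\
Her X-1 & 0.88 & 7.7 & 0.1688 & $[-1/25,0]$\\
LMC X-4 & 1.04 & 8.301 & 0.1850 & $[-1/25,0]$\\ \hline
PSR J0740+6620 & 2.073 & 12.49 & 0.2451 & $[-1/125,0]$\\
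PSR J0437-4715 & 1.418 & 11.36 & 0.1843 & $[-1/25,0]$\\
PSR J0030+0451 & 1.43 & 12.68 & 0.1665 & $[-1/25,0]$\\
PSR J0614-3329 & 1.44 & 10.29 & 0.2066 & $[-1/25,0]$\\
PSR J1231-1411 & 1.04 & 12.6 & 0.1219 & $[-1/25,0]$\\ \hline
\end{tabular}
\end{table}

\section{Physical Acceptability Conditions}
This section completes the proofs of both theorems.

\subsection{Matter Variables and Anisotropy}
By Lemma \ref{L1}, $p_r$ falls strictly from $p_c$ to $p_s\ge0$. Hence $\rho=3p_r+4\cB$ and $p_t=kp_c+(1-k)p_r$ are also finite, nonnegative and strictly decreasing. All three are smooth in $r^2$, so their gradients vanish at the centre. For $k>0$, the anisotropy $\Delta$ vanishes only at the centre and increases outward. For $\phi<0$ the surface value $p_s$ is positive, as Eq. (\ref{surface}) demands.

\subsection{Energy Conditions}
The null, weak and strong conditions follow from $\rho>0$ and $p_t\ge p_r\ge0$. The bound $k(\beta-1)\le1$ gives $D\le H$, that is, $\Delta\le p_r+\cB$. Therefore
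\begin{equation}
p_r\le p_t\le2p_r+\cB<\rho ,
\end{equation}
which is the dominant condition. These are the standard conditions on $T_{\zeta\eta}$. We do not consider the variants with an acceleration term that are plotted in Ref. \cite{Naz}.

\subsection{Compactness and Surface Red-shift}
The physical areal radius $\varrho=re^{-a}$ increases with $r$. We have $g_{tt}>0$ and $-g^{\varrho\varrho}=h(1+z)^2>1/9$. So there is no horizon, and the mass function defined by $-g^{\varrho\varrho}=1-2m/\varrho$ obeys the Buchdahl bound $2m/\varrho<8/9$ at every radius.

For the stars of Theorem \ref{T2}, $h\ge1/(1+2x_s)$ outside the matter. By (\ref{mono}) and Eq. (\ref{E2}), the surface red-shift $Z$ satisfies
\begin{equation}
\ln(1+Z)=\int_{r_s}^\infty(x+z)\frac{dr}r\le(x_s+z_s)(1+3z_s^2)\le\frac7{10}\cdot\frac{28}{25}.
\end{equation}
Hence $0<Z<1.2$.

\subsection{Causality Condition}
The sound speeds are constant:
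\begin{equation}
v_{sr}^2=\frac13,\qquad v_{st}^2=\frac{1-k}3 .
\end{equation}
Both are causal. Their difference $v_{st}^2-v_{sr}^2=-k/3$ lies in $[-1,0]$, which is the criterion of Abreu et al. \cite{Abreu} against Herrera's cracking \cite{Herrera}.

\subsection{Tolman-Oppenheimer-Volkoff Equation}
With $g_{tt}=e^\sigma$, Eq. (\ref{E4}) is equivalent to
\begin{equation}
\frac{2\Delta}\varrho-\frac{dp_r}{d\varrho}-\frac{\rho+p_r}2\frac{d\sigma}{d\varrho}-\frac{\phi}{2(1+\phi)}\frac d{d\varrho}(\rho+p_r+2p_t)=0 .
\end{equation}
The anisotropic, hydrostatic, gravitational and coupling forces thus balance exactly.

\section{Concluding Remarks}
We have proved the existence of regular anisotropic quark stars in $R+\omega R^2+\phi T$ gravity for every $\omega<0$. The main findings are the following.
\begin{itemize}
\item Admissible stars exist exactly in the range (\ref{range}). There is no upper limit on the central pressure.
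\item For $-1/25\le\phi\le0$ and $0<k\le1/2$, every mass and radius satisfying (\ref{ustar}) is attained. In Starobinsky gravity this means every pair with $M/R_*\le1/4$.
\item The exterior solves the vacuum equations and carries a positive, exponentially decaying curvature $\cR$. No shell or double layer is needed.
\end{itemize}
TABLE \ref{tab2} compares these results with the closest models.

\begin{table}[h]
\caption{Comparison with earlier analytic models.}\label{tab2}
\begin{tabular}{|l|c|c|c|}
\hline\hline
 & Ref. \cite{Naz} & Ref. \cite{NF} & Theorem \ref{T2}\\ \hline
Centre & singular & regular & regular\\
Exterior & Schwarzschild & assumed (Hayward) & vacuum solution\\
Surface & junction conditions fail & shell and double layer & no layer\\
Physical conditions & plotted & plotted & proved\\
$R^2$ coupling & three values & $\alpha\lesssim0.2$ km$^2$ & all $\alpha>0$\\ \hline
\end{tabular}
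\end{table}

The solutions are not given in closed form, and we prove neither uniqueness nor stability under time-dependent perturbations. The bound (\ref{ustar}) is sufficient and is not claimed to be sharp. As in Ref. \cite{Naz}, the bag constant in Theorem \ref{T2} is determined separately for each object. We have not evaluated it, so TABLE \ref{tab1} does not show that these objects are quark stars. Finally, the range of $\phi$ refers to the choice $\mathcal L_m=\rho$, whereas the results at $\phi=0$ do not depend on that choice.

\end{document}
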